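\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\rs}{\mathbin{\restriction}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title{A short proof of rigidity of Higson coronas}
\author{Claude}
\date{Autonomous unpublished manuscript}

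\begin{document}

\begin{abstract}
Vignati proved from $\OCA$ and $\MA$ that uniformly locally finite metric spaces with homeomorphic Higson coronas are coarsely equivalent. We give a short, self-contained proof that uses two open colourings and no lifting theorem. It needs neither Martin's Axiom nor uniformity: under $\OCA$, every homeomorphism between Higson coronas of locally finite metric spaces is induced by a coarse equivalence.
\end{abstract}

\maketitle

\section{Introduction}

The Higson corona is a compact space that records how a metric space looks at infinity. It originates in index theory and is now a standard tool of coarse geometry, see \cite{Roe}. We consider it for \emph{locally finite} metric spaces, those whose bounded subsets are finite. These include the uniformly locally finite (u.l.f.) spaces, where the size of a ball is bounded in terms of its radius.

\begin{definition}
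Let $X$ be a locally finite metric space. A bounded function $f$ on $X$ is \emph{slowly oscillating} if, for all $\varepsilon,R>0$, only finitely many pairs $(x,\tilde x)$ satisfy both $d(x,\tilde x)\leq R$ and $|f(x)-f(\tilde x)|\geq\varepsilon$. The \emph{Higson compactification} $hX$ is the compactification of $X$ to which exactly these functions extend continuously, and the \emph{Higson corona} is $\nu X=hX\setminus X$.
\end{definition}

A coarse equivalence $\psi\colon X\to Y$ gives a homeomorphism $\nu\psi\colon\nu X\to\nu Y$, dual to $g\mapsto g\circ\psi$ (\cite[Proposition 2.41]{Roe}). The rigidity problem asks for a converse.

\begin{question}\label{Q}
Must spaces with homeomorphic Higson coronas be coarsely equivalent?
\end{question}

For u.l.f.\ spaces, the analogous problems for uniform Roe algebras and for Roe algebras have positive solutions (\cite{BBFKVW,MV}). The answer to Question~\ref{Q} depends on set theory.
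\begin{itemize}
\item Under the Continuum Hypothesis it is negative, already in asymptotic dimension zero (Protasov, \cite{Protasov}).
\item Under the Open Colouring Axiom $\OCA$ and Martin's Axiom $\MA$ it is positive for u.l.f.\ spaces (Vignati, \cite[Theorem 1.4]{Vignati}).
\end{itemize}
Vignati's argument relies on two substantial results: the noncommutative $\OCA$ lifting theorem of McKenney and Vignati (\cite{McKV}) and the metric lifting theorem of De Bondt and Vignati (\cite{DV}). Their output is uniformised by a further use of $\OCA$, and a coarse map is then extracted from a sequence of approximately multiplicative maps. Martin's Axiom is needed there for the lifting theorems, and a footnote in \cite{Vignati} conjectures that it can be removed from most results of this kind.

We prove Vignati's theorem directly from the axiom, in the following stronger form.

\begin{theorem}\label{thm:main}
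Assume $\OCA$, and let $X$ and $Y$ be locally finite metric spaces. Every homeomorphism $\nu X\to\nu Y$ equals $\nu\psi$ for some coarse equivalence $\psi\colon X\to Y$. In particular, u.l.f.\ spaces with homeomorphic Higson coronas are coarsely equivalent.
\end{theorem}

The proof works with partial maps from $X$ to $Y$ that induce the given homeomorphism on their domains. One open colouring shows that there are many such maps. A second one shows that many of them nearly agree with one another, and a pointwise limit of these is the desired map. We never construct a Borel or continuous lifting on functions, and no approximate homomorphisms occur. We treat homeomorphisms only, and do not reprove the description of embeddings in \cite[Theorem 1.5]{Vignati}.

For $X=Y=\{n^2\mid n\in\N\}$, Theorem~\ref{thm:main} says that all automorphisms of $\mathcal P(\N)/\mathrm{Fin}$ are trivial. This was shown to be consistent by Shelah (\cite{Shelah}), derived from $\OCA$ and $\MA$ by Veli\v ckovi\'c (\cite{Velickovic}), and derived from $\OCA$ alone by De Bondt, Farah and Vignati (\cite{DFV}). We do not use these results, but we follow their local-to-global plan and borrow several ideas.
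\begin{itemize}
\item The colouring in Claim~\ref{claim:tree}, and the way a branch is thinned there, are adapted from \cite{Velickovic}. Claim~\ref{claim:box} is a variant of the diagonalisation used to pass from countably many Borel liftings to one (\cite{Velickovic,FarahAQ}).
\item The colouring in \S\ref{S.global}, with the Baire category argument that follows it, is an instance of the derivation of the principle $\OCA^{\#}$ from $\OCA$ in \cite{DFV}, which builds on Moore's \cite[\S5]{Moore}. The idea of demanding many disagreements is also from \cite{DFV}. Our pointwise limit takes the place of the argument called Biba's trick in \cite{Biba}.
\item Locating points by bump functions of a fixed radius, and controlling rates of oscillation by $\mathfrak b>\omega_1$, are ideas from \cite{Vignati}.
\end{itemize}

In \S\ref{S.trivial} we define trivial homeomorphisms and relate them to coarse equivalences. In \S\ref{S.global} we pass from local triviality to triviality, and in \S\ref{S.local} we establish local triviality.

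\subsection{Set theoretic preliminaries}
Let $\cX$ be a separable metrizable space and let $K_0$ be an open set of unordered pairs of distinct points of $\cX$. A subset of $\cX$ is \emph{homogeneous} if all of its pairs are in $K_0$, and \emph{independent} if none is. Todor\v cevi\'c's axiom $\OCA$ states that, for all such $\cX$ and $K_0$, either there is an uncountable homogeneous set or $\cX$ is a countable union of independent sets.

We quote a single consequence of it (\cite[Theorems 3.4 and 8.5]{Todorcevic}): $\OCA$ implies $\mathfrak b>\omega_1$, that is, any $\aleph_1$ functions from $\N$ to $\N$ are eventually dominated by one function. This inequality is also a standard consequence of $\MA$.

\section{Trivial homeomorphisms}\label{S.trivial}

A map between metric spaces is \emph{coarse} if it sends pairs at uniformly bounded distance to pairs at uniformly bounded distance. Two maps are \emph{close} if their pointwise distance is bounded. A coarse map $\psi\colon X\to Y$ is a \emph{coarse equivalence} if there is a coarse $\varphi\colon Y\to X$ such that $\varphi\psi$ and $\psi\varphi$ are close to the identity maps.

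From now on we fix nonempty locally finite spaces $X$ and $Y$ and a homeomorphism $\theta\colon\nu X\to\nu Y$. The corona is empty exactly for finite spaces, for which there is nothing to prove, so we assume $X$ and $Y$ infinite. Scalar functions are real valued. `Almost all' means all but finitely many, $\subseteq^*$ is inclusion modulo a finite set, and limits on a set are taken along its cofinite subsets.

Replacing $d$ by $\lceil d\rceil$, we assume that both metrics take integer values. Then a bounded function is slowly oscillating if and only if, for every $m\geq1$, it is $1/m$-Lipschitz outside some finite set. In particular, writing $\Lip$ for the Lipschitz constant:
\begin{equation}\label{eq:sum}
\parbox{0.85\textwidth}{if $f_n\colon X\to[-1,1]$ have pairwise disjoint finite supports and $\Lip(f_n)\to0$, then $\sum_nf_n$ is slowly oscillating.}
\end{equation}
Indeed, outside the first $n$ supports the sum is $2\sup_{i\geq n}\Lip(f_i)$-Lipschitz.

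For each slowly oscillating $f$ on $X$, choose a slowly oscillating $f'$ on $Y$ whose continuous extension satisfies $f'\circ\theta=f$ on $\nu X$. We use the following rules freely.

\begin{lemma}\label{lem:rules}
Let $e,f,g$ be slowly oscillating functions on $X$.
\begin{enumerate}
\item $\limsup f'=\limsup f$, and $\gamma(f,g)'-\gamma(f',g')\to0$ for every continuous $\gamma\colon\R^2\to\R$. In particular, $f\leq g$ implies $\limsup(f'-g')\leq0$.
\item\label{rule:local} If $f=g$ at almost all points where $e\neq0$, then $f'-g'\to0$ on the set $\{e'>\delta\}$, for every $\delta>0$.
\item\label{rule:onto} Every slowly oscillating function on $Y$ differs from some $f'$ by a function tending to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The upper limit of a slowly oscillating function is its maximum on the corona, and the function tends to $0$ exactly when it vanishes there. This gives (1) and (3). In (2) we have $(f-g)e\to0$, so $(f'-g')e'\to0$.
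\end{proof}

\begin{definition}
A \emph{partial lifting} of $\theta$ is a finite-to-one map $\psi$ from a subset of $X$ to $Y$ such that $f'\circ\psi-f\to0$ on $\dom\psi$ for every slowly oscillating $f$. We call $\theta$ \emph{trivial} if it has a partial lifting with domain $X$.
\end{definition}

The next lemma is the only geometric fact we need.

\begin{lemma}\label{lem:separate}
Let $1\leq r_0\leq r_1\leq\cdots$ tend to infinity. Suppose that $y_i,\tilde y_i\in Y$ satisfy $d(y_i,\tilde y_i)\geq r_i$, and that $y_i$ is at distance at least $2r_i$ from $y_l$ and $\tilde y_l$ for all $l<i$. Then there is a slowly oscillating $g$ with $|g(y_i)-g(\tilde y_i)|\geq1/2$ for all $i$.
\end{lemma}
\begin{proof}
The functions $b_i=\max\{0,1-d(\cdot,y_i)/r_i\}$ have disjoint supports, and $b_i(\tilde y_l)=0$ for $l\leq i$. Recursively pick $c_i\in\{0,1\}$ with $|c_i-\sum_{l<i}c_lb_l(\tilde y_i)|\geq1/2$. By \eqref{eq:sum}, $g=\sum_ic_ib_i$ is as required.
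\end{proof}

\begin{prop}\label{prop:coarse}
If $\theta$ and $\theta^{-1}$ are trivial, then $\theta=\nu\psi$ for a coarse equivalence $\psi$.
\end{prop}
\begin{proof}
First note that if $y_i,\tilde y_i\in Y$ satisfy $f'(y_i)-f'(\tilde y_i)\to0$ for all slowly oscillating $f$, and both sequences tend to infinity, then $d(y_i,\tilde y_i)$ is bounded. Otherwise a subsequence satisfies the hypotheses of Lemma~\ref{lem:separate}, and the resulting $g$ contradicts Lemma~\ref{lem:rules}\eqref{rule:onto}.

Let $\psi\colon X\to Y$ and $\varphi\colon Y\to X$ witness the triviality of $\theta$ and $\theta^{-1}$. If $\psi$ is not coarse, there are $x_i,\tilde x_i$ at bounded distance with $d(\psi(x_i),\psi(\tilde x_i))\to\infty$. By local finiteness $x_i$ and $\tilde x_i$ tend to infinity, so $f(x_i)-f(\tilde x_i)\to0$ and hence $f'(\psi(x_i))-f'(\psi(\tilde x_i))\to0$ for every slowly oscillating $f$. This contradicts the first paragraph. Next, $f'\circ\psi\circ\varphi-f\circ\varphi\to0$ and $f\circ\varphi-f'\to0$, so the first paragraph shows that $\psi\varphi$ is close to the identity. By symmetry, $\varphi$ is coarse and $\varphi\psi$ is close to the identity. Finally, $f'\circ\nu\psi=f=f'\circ\theta$ on $\nu X$ for all $f$, so $\nu\psi=\theta$.
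\end{proof}

\section{From local to global triviality}\label{S.global}

Let $\cF$ be the set of all partial liftings of $\theta$.

\begin{definition}
A set $\cG\subseteq\cF$ is \emph{large} if, for every sequence $(F_n)$ of pairwise disjoint nonempty finite subsets of $X$, the domain of some member of $\cG$ includes infinitely many $F_n$. We call $\theta$ \emph{locally trivial} if $\cF$ is large.
\end{definition}

This is the Jalali-Naini--Talagrand criterion for nonmeagerness (see \cite[Theorem 3.10.1]{FarahAQ}). We need three elementary properties of it.

\begin{lemma}\label{lem:large}
Let $\cG$ be large.
\begin{enumerate}
\item\label{large:union} If $\cG=\bigcup_{k\in\N}\cG_k$, then some $\cG_k$ is large.
\item\label{large:hit} A subset of $X$ that has finite intersection with $\dom\psi$ for all $\psi\in\cG$ is finite.
\item\label{large:cover} There is a finite $Q\subseteq X$ such that every finite subset of $X\setminus Q$ is included in the domain of a member of $\cG$.
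\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, fix for each $k$ a sequence witnessing that $\cG_k$ is not large. Choose disjoint finite sets $F_n$ such that $F_n$ includes a term of the $k$-th sequence for every $k\leq n$. Then $(F_n)$ witnesses that $\cG$ is not large. For (2), apply the definition to singletons. If (3) fails, we can recursively choose disjoint nonempty finite sets none of which is included in a domain.
\end{proof}

\begin{theorem}\label{thm:global}
Assume $\OCA$. If $\theta$ is locally trivial, then it is trivial.
\end{theorem}
\begin{proof}
For $j\geq1$, a \emph{test of order $j$} is a set $\tau$ of $2^{j+1}$ triples $(x,y,\tilde y)\in X\times Y\times Y$ such that $d(y,\tilde y)\geq j$ in each triple, and the middle entries of distinct triples are at distance at least $4j$. A pair $(\psi,\tilde\psi)\in\cF^2$ \emph{realises} $\tau$ if $\psi(x)=y$ and $\tilde\psi(x)=\tilde y$ for all $(x,y,\tilde y)\in\tau$. We shall find a large set no pair from which realises a test of a certain order.

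Let $T_j$ be the countable discrete set of tests of order $j$, and consider the Polish space $Z=\prod_{j\geq1}(T_j\times\{0,1\})$. Topologise $\cF$ as a subspace of $(Y\cup\{*\})^X$, where $*$ stands for `undefined' and $Y\cup\{*\}$ is discrete. Put a pair from $Z\times\cF$ in $K_0$ if it can be written as $\{(z,\psi),(w,\tilde\psi)\}$ where $z\neq w$ and, at the first place $j$ where $z$ and $w$ differ,
\[
z(j)=(\tau,0),\quad w(j)=(\tau,1),\quad\text{and $(\psi,\tilde\psi)$ realises $\tau$.}
\]
Membership in $K_0$ is witnessed by finitely many coordinates, so $K_0$ is open.

\begin{claim}
There is no uncountable homogeneous set.
\end{claim}
\begin{proof}
Let $\cH$ be one. Its members have distinct first coordinates, and the initial segments of these form a tree. By homogeneity a node of this tree has at most two immediate successors, and if it has two, they end in $(\tau,0)$ and $(\tau,1)$ for a single test $\tau$. Infinitely many tests arise in this way, at most $2^{j-1}$ of them of order $j$. List them as $\tau_0,\tau_1,\dots$ with nondecreasing orders $r_0,r_1,\dots$, so that $i<2^{r_i}$.

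Recursively choose $(x_i,y_i,\tilde y_i)\in\tau_i$ such that $y_i$ is at distance at least $2r_i$ from all $y_l$ and $\tilde y_l$ with $l<i$. This is possible because there are fewer than $2^{r_i+1}$ earlier points, and each of them rules out at most one triple of $\tau_i$. Take $g$ from Lemma~\ref{lem:separate}, and a slowly oscillating $f$ with $f'-g\to0$. For each $(z,\psi)\in\cH$ the set
\[
\Gamma_\psi=\{(x,\psi(x))\mid x\in\dom\psi,\ |g(\psi(x))-f(x)|\geq1/4\}
\]
is finite. So there are distinct $(z,\psi),(w,\tilde\psi)\in\cH$ with $\Gamma_\psi=\Gamma_{\tilde\psi}$. Exchanging them if necessary, $(\psi,\tilde\psi)$ realises some $\tau_i$, whence $\psi(x_i)=y_i\neq\tilde y_i=\tilde\psi(x_i)$. The set $\Gamma_\psi$ lies in both graphs, so it contains neither $(x_i,y_i)$ nor $(x_i,\tilde y_i)$. Therefore $|g(y_i)-g(\tilde y_i)|<1/2$, a contradiction.
\end{proof}

By $\OCA$, $Z\times\cF$ is the union of independent sets $\cY_k$, for $k\in\N$. If $t$ is a finite initial segment of an element of $Z$, let $\cF_{k,t}$ be the set of those $\psi$ for which $\{z\mid(z,\psi)\in\cY_k\}$ is dense in the open set of extensions of $t$. These countably many sets cover $\cF$ by the Baire category theorem, so one of them, $\cG=\cF_{k,t}$, is large. Let $j-1$ be the length of $t$. No pair $(\psi,\tilde\psi)\in\cG^2$ realises a test $\tau$ of order $j$. Otherwise there would be $z$ extending $t^\frown(\tau,0)$ and $w$ extending $t^\frown(\tau,1)$ with $(z,\psi),(w,\tilde\psi)\in\cY_k$, against independence.

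Take $Q$ from Lemma~\ref{lem:large}\eqref{large:cover}, and choose $\psi_n\in\cG$ such that every $x\in X\setminus Q$ is in $\dom\psi_n$ for almost all $n$. Passing to a subsequence, we may assume that $\psi_n$ converges pointwise to a map $\Psi$ from $X\setminus Q$ to the one-point compactification $Y\cup\{\infty\}$. Set $d(y,\infty)=\infty$. Then for every $\psi\in\cG$,
\[
d(\psi(x),\Psi(x))<j\quad\text{for almost all }x\in\dom\psi\setminus Q.
\]
Indeed, $\psi$ is finite-to-one, so among infinitely many exceptions we could find $2^{j+1}$ whose images under $\psi$ are at mutual distance at least $4j$. For large $n$, the pair $(\psi,\psi_n)$ would then realise a test of order $j$.

It follows that $\Psi$ restricts to a partial lifting on a cofinite subset of $\dom\psi$, for every $\psi\in\cG$. By Lemma~\ref{lem:large}\eqref{large:hit}, all fibres of $\Psi$ are finite, including the one over $\infty$, and so are all sets $\{x\mid |f'(\Psi(x))-f(x)|\geq\varepsilon\}$ with $f$ slowly oscillating and $\varepsilon>0$. After defining or redefining $\Psi$ at finitely many points, we have a partial lifting with domain $X$.
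\end{proof}

\section{Partial liftings: local existence}\label{S.local}

\begin{theorem}\label{thm:local}
Assume $\OCA$. Then $\theta$ is locally trivial.
\end{theorem}

This is the last ingredient of the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:local} and~\ref{thm:global}, both $\theta$ and $\theta^{-1}$ are trivial. Apply Proposition~\ref{prop:coarse}.
\end{proof}

Write $X$ and $Y$ as increasing unions of finite sets $X_n$ and $Y_n$. For a slowly oscillating $f$ on $X$, consider the disjoint subsets of $Y$
\[
P(f)=\{f'>1/2\}\quad\text{and}\quad N(f)=\{f'<-1/2\}.
\]

\begin{lemma}\label{lem:signs}
Assume $\mathfrak b>\omega_1$. Let $f_\alpha\colon X\to[-1,1]$, for $\alpha<\omega_1$, be slowly oscillating, with $f_\alpha f_\beta\geq0$ for all $\alpha,\beta$. Then there are $\alpha\neq\beta$ such that $P(f_\alpha)\cap N(f_\beta)$ and $P(f_\beta)\cap N(f_\alpha)$ are empty.
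\end{lemma}
\begin{proof}
Choose $\mu_\alpha(m)$ such that $f_\alpha$ is $1/m$-Lipschitz outside $X_{\mu_\alpha(m)}$. As $\mathfrak b>\omega_1$, after passing to an uncountable subfamily we have $\mu$ and $m_0$ with $\mu_\alpha(m)\leq\mu(m)$ for all $\alpha$ and all $m\geq m_0$. Hence $u=\sup_\alpha\max\{f_\alpha,0\}$ is slowly oscillating. We have $f_\alpha\leq u$ and $\min\{-f_\alpha,u\}\leq0$. So, with $U=\{u'>1/4\}$, the sets $P(f_\alpha)\setminus U$ and $N(f_\alpha)\cap U$ are finite. Pick $\alpha\neq\beta$ that give the same two finite sets. A point of $P(f_\alpha)\cap N(f_\beta)$ would lie in $P(f_\beta)$ if it is outside $U$, and in $N(f_\alpha)$ if it is in $U$. Both are impossible. The other intersection is empty by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix a sequence of pairwise disjoint nonempty finite subsets of $X$. By local finiteness we can recursively select distinct terms $F_s$ of it, for $s\in2^{<\N}$, such that the \emph{blocks}
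\[
I_s=\{x\mid d(x,F_s)\leq|s|\}
\]
are pairwise disjoint. For $z\in2^\N$ and $A\subseteq\N$, let $L(z,A)$ be the set of sums $f=\sum_nf_n$, where $f_n\colon X\to[-1,1]$ vanishes outside $I_{z\rs n}$, $f_n=0$ for $n\notin A$, and $\Lip(f_n)\to0$. These sums are slowly oscillating by \eqref{eq:sum}.

We first show that on a suitable branch, and up to a countable decomposition, the map $f\mapsto f'$ cannot create opposite signs.

\begin{claim}\label{claim:tree}
There are $z\in2^\N$, an infinite $A\subseteq\N$ and a cover $L(z,A)=\bigcup_k\cX_k$ with the following property. If $f,g\in\cX_k$, $k\leq n\in A$, and $f_ig_i\geq0$ for all $i\leq n$, then $P(f)\cap N(g)\cap Y_n=\emptyset$.
\end{claim}
\begin{proof}
Topologise the set of pairs $(z,f)$ with $f\in L(z,\N)$ by the embedding
\[
(z,f)\mapsto(z,f,\sgn f,f')\in2^\N\times\R^X\times\{-1,0,1\}^X\times\R^Y.
\]
Put $\{(z,f),(w,g)\}$ in $K_0$ if $z\neq w$, $fg\geq0$, and at least one of $P(f)\cap N(g)$ and $P(g)\cap N(f)$ is nonempty. This set is open, because $fg$ vanishes outside the finitely many blocks common to $z$ and $w$. By Lemma~\ref{lem:signs} there is no uncountable homogeneous set, so $\OCA$ gives a cover by independent sets $\cY_k$, for $k\in\N$.

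The \emph{$n$-trace} of $(w,f)$ consists of $w\rs n$, the restriction of $\sgn f$ to $\bigcup_{i\leq n}I_{w\rs i}$, and $P(f)\cap Y_n$. There are finitely many $n$-traces. Choose a finite set $R_n$ that contains, for each $k\leq n$, a member of $\cY_k$ with each $n$-trace occurring in $\cY_k$. Fix $z$ that is not the first coordinate of any member of $\bigcup_nR_n$. Choose an infinite $A$ so sparse that $z\rs i\neq w\rs i$ whenever $n<i$ are in $A$ and $w$ is the first coordinate of a member of $R_n$. Let $\cX_k=\{f\in L(z,A)\mid(z,f)\in\cY_k\}$.

Given $f,g,k,n$ as in the statement, take $(w,\tilde f)\in R_n\cap\cY_k$ with the same $n$-trace as $(z,f)$. By the choice of $A$, the product $\tilde fg$ vanishes outside $\bigcup_{i\leq n}I_{z\rs i}$, and on this set $\tilde f$ has the same sign as $f$. Thus $\tilde fg\geq0$, and independence gives $P(\tilde f)\cap N(g)=\emptyset$. Since $P(\tilde f)\cap Y_n=P(f)\cap Y_n$, we are done.
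\end{proof}

Fix such $z$, $A$ and $(\cX_k)$. Write $F_n$, $I_n$ and $L(B)$ for $F_{z\rs n}$, $I_{z\rs n}$ and $L(z,B)$, and set
\[
L_m(B)=\{f\in L(B)\mid\Lip(f_n)\leq1/m\text{ for all }n\}.
\]
For any sequence of sets, such as $(I_n)$, and $S\subseteq\N$, we abbreviate $\bigcup_{n\in S}I_n$ to $I_S$. The next claim moves all the functions we need into a single piece of the cover. It will be applied twice.

\begin{claim}\label{claim:box}
Let $C\subseteq A$ be infinite, and let $L(C)$ be covered by countably many pieces, each included in some $\cX_k$. Then there are a piece $\cX$, an integer $m\geq1$, an infinite $B\subseteq C\setminus[0,m)$, and maps $f\mapsto f^\sharp$ and $f\mapsto f^\flat$ from $L_m(B)$ to $\cX$, such that $f^\sharp=f^\flat=f$ on $I_B$ and, for $f,g\in L_m(B)$ and $n\in B$,
\begin{equation}\label{eq:key}
f_ig_i\geq0\text{ for all }i\leq n\quad\Longrightarrow\quad P(f^\sharp)\cap N(g^\flat)\cap Y_n=\emptyset.
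\end{equation}
\end{claim}
\begin{proof}
For $p\in L(C)$, an infinite $D\subseteq C$ and $m\geq1$, consider the \emph{box}
\[
[p,D,m]=\{f\in L(C)\mid f_n=p_n\text{ for }n\notin D,\ \Lip(f_n)\leq1/m\text{ for }n\in D\}.
\]
Its \emph{subboxes} are the boxes $[q,D',m']$ with $q\in[p,D,m]$, $D'\subseteq D$ and $m'\geq m$.

Some piece meets every subbox of some box. Otherwise we can build boxes $[p^k,D_k,m_k]$, each a subbox of the previous one, such that the $k$-th box misses the $k$-th piece, $m_k\geq k$ and $\min D_k\geq k$. For each $n$ the sequence $(p^k_n)_k$ is eventually constant, with value $f_n$, say. For every $k$ we have $f_n=p_n^k$ if $n\notin D_k$, and $\Lip(f_n)\leq1/m_k$ if $n\in D_k$. Hence $\Lip(f_n)\to0$, and $\sum_nf_n$ is an element of $L(C)$ lying in all the boxes, thus in no piece. This is absurd.

So let $\cX\subseteq\cX_k$ be a piece that meets every subbox of $[p,D,m]$. Choose disjoint infinite sets $B,D^\sharp,D^\flat\subseteq D$ with $\min B\geq\max\{k,m\}$. For $f\in L_m(B)$, let $q=f+\sum_{n\notin D}p_n$ and pick
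\[
f^\sharp\in\cX\cap[q,D^\sharp,m],\qquad f^\flat\in\cX\cap[q,D^\flat,m].
\]
Let $f,g\in L_m(B)$. If $i\notin D$, then $f_i^\sharp=p_i=g_i^\flat$. If $i\in D\setminus B$, then one of $f_i^\sharp$ and $g_i^\flat$ is zero. If $i\in B$, then $f_i^\sharp g_i^\flat=f_ig_i$. So \eqref{eq:key} follows from Claim~\ref{claim:tree}.
\end{proof}

The first application finds finite subsets of $Y$ that correspond to the blocks. Let
\[
e_n=\max\{0,1-d(\cdot,F_n)/(n+1)\},\qquad e_S=\sum_{n\in S}e_n\in L(S).
\]

\begin{claim}\label{claim:blocks}
There are an infinite $C\subseteq A$ and pairwise disjoint finite sets $W_n\subseteq Y$, for $n\in C$, such that for all $S\subseteq C$
\[
\{e_S'>0.9\}\subseteq^*W_S\subseteq^*\{e_S'>0.7\}.
\]
\end{claim}
\begin{proof}
Apply Claim~\ref{claim:box} to the cover $(\cX_k)$ of $L(A)$, and note that $\pm e_S\in L_m(B)$ for all $S\subseteq B$. Let $V=\{e_B'>0.6\}$, and for $y\in Y$ let $n(y)$ be the least $n\in B$ with $y\in Y_n$. For $n\in B$ put
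\[
t_n=e_{B\setminus[0,n]},\qquad E_n=\{y\in V\mid n\leq n(y)\}\setminus P(t_n^\sharp).
\]
Since $t_n^\sharp=e_B$ at almost all points of $I_B$, Lemma~\ref{lem:rules}\eqref{rule:local} gives $V\subseteq^*P(t_n^\sharp)$. So each $E_n$ is finite. Also, each $y$ belongs to only finitely many $E_n$. We show that for every $S\subseteq B$
\begin{equation}\label{eq:outside}
\limsup_{y\notin E_S}e_S'(y)\leq0.6.
\end{equation}
We may assume $S\neq\emptyset$. Outside $V$ the bound follows from $e_S\leq e_B$. Almost every $y\in V\setminus E_S$ has $n(y)\geq\min S$. For such $y$, let $n$ be the largest element of $S$ with $n\leq n(y)$. As $y\notin E_n$, we have $y\in P(t_n^\sharp)$. Now $t_n$ vanishes on $I_i$ for $i\leq n$, and $g=-e_S$ vanishes on $I_i$ for $n<i\leq n(y)$. By \eqref{eq:key} applied at $n(y)$, we get $(g^\flat)'(y)\geq-1/2$. Since $(g^\flat)'+e_S'\to0$ on $V$ by Lemma~\ref{lem:rules}\eqref{rule:local}, this proves \eqref{eq:outside}.

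Choose an infinite $C\subseteq B$ such that the sets $E_n$, for $n\in C$, are pairwise disjoint, and let $W_n=E_n\cap\{e_C'>0.8\}$. The first inclusion of the claim follows from \eqref{eq:outside} and $e_S\leq e_C$. For the second, $W_S$ is disjoint from $E_{C\setminus S}$, so $\limsup e_{C\setminus S}'\leq0.6$ on $W_S$. As $e_C=\max\{e_S,e_{C\setminus S}\}$, it follows that $\liminf e_S'\geq0.8$ on $W_S$.
\end{proof}

The second application finds, for each $x\in F_n$, the right point of $W_n$. For $f\in L(C)$ let
\[
S(f)=\{n\in C\mid f\text{ takes the value $1$ on $F_n$, and }P(f)\cap W_n=\emptyset\}.
\]
The set $S=S(f)$ is finite. Otherwise $\limsup\min\{f,e_S\}=1$, so $f'$ and $e_S'$ both exceed $0.9$ at infinitely many points. By Claim~\ref{claim:blocks} almost all of these lie in $P(f)\cap W_S$, which is empty.

We may therefore apply Claim~\ref{claim:box} to the cover of $L(C)$ by the pieces
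\[
\cX_{k,l}=\{f\in L(C)\cap\cX_k\mid S(f)\subseteq[0,l)\}.
\]
From now on $\cX_{k,l}$, $m$, $B$, $\sharp$ and $\flat$ denote the outcome of this application. Let $n\in B$ with $n\geq l$, and let $x\in F_n$. As $n\geq m$, the bump function
\[
b_x=\max\{0,1-d(\cdot,x)/m\}
\]
belongs to $L_m(B)$. We have $b_x^\sharp(x)=1$ and $n\notin S(b_x^\sharp)$, so we can choose
\[
\psi(x)\in P(b_x^\sharp)\cap W_n.
\]
This defines a finite-to-one map $\psi$ whose domain includes infinitely many $F_n$. One claim remains.

\begin{claim}
$\psi$ is a partial lifting of $\theta$.
\end{claim}
\begin{proof}
If not, there are a slowly oscillating $f$ and distinct points $x_i\in\dom\psi$ such that $f(x_i)\to a$ and $f'(\psi(x_i))\to a^*\neq a$. Let $\gamma\colon\R\to[0,1]$ be continuous, zero near $a$, and equal to $1$ at $a^*$, and let $u=\gamma\circ f$. Then $u'(\psi(x_i))\to1$. As $f$ is slowly oscillating, $ub_{x_i}=0$ for large $i$.

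The Lipschitz constant of $\min\{u,e_n\}$ is at most $\max\{\Lip(u\rs I_n),1/(n+1)\}$, which tends to $0$. Hence $g=-\min\{u,e_{B\setminus[0,r]}\}$ belongs to $L_m(B)$ for some $r$. For large $i$ we have $b_{x_i}g=0$, so \eqref{eq:key}, applied at all $n\in B$, gives
\[
(g^\flat)'(\psi(x_i))\geq-1/2.
\]
On the other hand, $g^\flat=-\min\{u,e_B\}$ at almost all points of $I_B$. Thus $(g^\flat)'+\min\{u',e_B'\}\to0$ on $\{e_B'>0.7\}$, and by Claim~\ref{claim:blocks} this set contains almost all $\psi(x_i)$. Therefore $\limsup_i(g^\flat)'(\psi(x_i))\leq-0.7$, a contradiction.
\end{proof}

The sequence of finite sets we started from was arbitrary, so $\theta$ is locally trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBFKVW} F.~Baudier, B.~M. Braga, I.~Farah, A.~Khukhro, A.~Vignati, and R.~Willett, \emph{Uniform Roe algebras of uniformly locally finite metric spaces are rigid}, Invent. Math. \textbf{230} (2022), 1071--1100.

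\bibitem{DFV} B.~De Bondt, I.~Farah, and A.~Vignati, \emph{Trivial isomorphisms between reduced products}, arXiv:2307.06731.

\bibitem{DV} B.~De Bondt and A.~Vignati, \emph{A metric lifting theorem}, arXiv:2411.11127.

\bibitem{FarahAQ} I.~Farah, \emph{Analytic quotients: theory of liftings for quotients over analytic ideals on the integers}, Mem. Amer. Math. Soc. \textbf{148} (2000), no.~702.

\bibitem{Biba} I.~Farah, \emph{Biba's trick, with applications}, arXiv:2412.09716.

\bibitem{MV} D.~Mart\'inez and F.~Vigolo, \emph{$\mathrm C^*$-rigidity of bounded geometry metric spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. (2025), doi:10.1007/s10240-025-00155-3.

\bibitem{McKV} P.~McKenney and A.~Vignati, \emph{Forcing axioms and coronas of $\mathrm C^*$-algebras}, J. Math. Log. \textbf{21} (2021).

\bibitem{Moore} J.~T. Moore, \emph{Some remarks on the Open Coloring Axiom}, Ann. Pure Appl. Logic \textbf{172} (2021).

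\bibitem{Protasov} I.~V. Protasov, \emph{Coronas of ultrametric spaces}, Comment. Math. Univ. Carolin. \textbf{52} (2011), 303--307.

\bibitem{Roe} J.~Roe, \emph{Lectures on coarse geometry}, University Lecture Series, vol.~31, Amer. Math. Soc., 2003.

\bibitem{Shelah} S.~Shelah, \emph{Proper forcing}, Lecture Notes in Mathematics, vol.~940, Springer, 1982.

\bibitem{Todorcevic} S.~Todor\v cevi\'c, \emph{Partition problems in topology}, Contemporary Mathematics, vol.~84, Amer. Math. Soc., 1989.

\bibitem{Velickovic} B.~Veli\v ckovi\'c, \emph{OCA and automorphisms of $\mathcal P(\omega)/\mathrm{fin}$}, Topology Appl. \textbf{49} (1993), 1--13.

\bibitem{Vignati} A.~Vignati, \emph{Rigidity of Higson coronas}, arXiv:2502.10073.

\end{thebibliography}

\end{document}
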